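\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Oc}{{\cO_C}}
\newcommand{\Jo}{J^{\circ}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Koszul loci and bundles of rank two]{Koszul loci of paracanonical curves and rank two bundles with canonical determinant}
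\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} The Koszul locus $\fK$ of a curve of genus $2n$ consists of the line bundles $\eta$ of degree zero for which $K \otimes \eta$ has more syzygies than the Prym--Green conjecture predicts. It is stratified by the rank of Koszul cycles. We determine the two lowest strata on every Petri curve of even genus. They consist of a difference variety, finitely many translates of $W_{n+1}$, and the theta divisors of the stable rank two bundles with canonical determinant and $n+2$ sections. It follows that, in every even genus $g \ge 6$, the Koszul locus of a general K3 section contains an explicit divisor of class $2\theta$. On a general curve such a divisor occurs exactly in genus $6$ and $8$, and in genus $8$ we identify it with a divisor of Chiodo, Eisenbud, Farkas and Schreyer. The Prym--Green conjecture itself is not decided here. \end{abstract}

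\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ with canonical bundle $K$. A line bundle $K \otimes \eta$, where $\eta \in \Pic^0 (C)$ is nontrivial, is called \textsl{paracanonical}. The Prym--Green conjecture of \cite{FL} and \cite{CEFS} predicts that the section ring of $K \otimes \eta$ has a natural resolution when $C$ is general and $\eta$ is torsion. For odd $g$ this is a theorem of Farkas and Kemeny \cite{FK17}, \cite{FK18}. For $g = 2n \ge 6$, it amounts to the vanishing of the single Koszul group $K_{n-3, 2} ( C, K \otimes \eta )$.

The even genus case is much less well understood. For $\eta$ of order two, the vanishing has been verified by computer for $g \le 30$ with $g \ne 8, 16$; see \cite{CEFS} and \cite{PW}. It fails in genus $8$ by \cite{CFVV}, and in genus $16$ by \cite{Tru}. In both of the latter works one lets $\eta$ move in the Jacobian. Write $W_d \subseteq \Pic^d (C)$ for the locus of effective line bundles, and set $\Jo := \Pic^0 (C) \setminus ( W_1 - W_1 )$. This is the open set where $K \otimes \eta$ is nonspecial and globally generated. We shall study the \textsl{Koszul locus}
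\[ \fK \ := \ \{ \eta \in \Jo : K_{n-3, 2} ( C, K \otimes \eta ) \ne 0 \} . \]
It is locally defined by one determinant, so is a divisor or the whole of $\Jo$.

The standard source of extra syzygies is a secant space \cite{GL88}. Secant spaces show that $\fK$ contains the points of the difference variety $W_{n-1} - W_{n-1}$ (see \cite[Lemma 2.5]{Tru}). But this variety has codimension two, so it never accounts for a component of $\fK$. This raises the problem of describing the other points of $\fK$ geometrically. In genus $8$, it was found in \cite{CEFS} and \cite{CFVV} that the universal Koszul locus splits into two divisors $\mathfrak{Kosz}_6$ and $\mathfrak{Kosz}_7$, the second of which parametrises paracanonical curves not cut out by quadrics. We know of no earlier description of a divisor contained in $\fK$ for a Petri curve of genus greater than $8$.

In the present work, we solve this problem for syzygies of the two lowest possible ranks. Set $V := H^0 ( K \otimes \eta )$. By Green's duality theorem, $K_{n-3, 2} ( C, K \otimes \eta )^*$ is the space of Koszul cycles in $\wedge^n V \otimes H^0 ( K )$. The \textsl{rank} of a cycle is the dimension of the smallest subspace of $V$ needed to write it down, and is at least $n+1$. We obtain closed subsets
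\[ \fK^j \ := \ \{ \eta \in \Jo : \hbox{there is a nonzero cycle of rank at most } j \} \ \subseteq \ \fK . \]
In {\S} \ref{Cycles} we show that a cycle of rank $n+2$ comes from a map $E \to K \otimes \eta$, where $E$ is a rank two bundle with a $K$-valued symplectic form. This leads to the Brill--Noether locus
\[ \cB \ := \ \{ E \hbox{ stable of rank two} : \det E \cong K \hbox{ and } h^0 ( E ) \ge n+2 \} , \]
one of the symmetric determinantal loci studied by Mukai \cite{Muk95} and by Bertram and Feinberg \cite{BF}. By Raynaud \cite{Ray}, for each $E \in \cB$ the set
\[ \Theta_E \ := \ \{ \eta \in \Pic^0 (C) : h^0 ( E \otimes \eta ) \ge 1 \} \]
is the support of a divisor of class $2\theta$. If $C$ is a Petri curve then the set $W^1_{n+1}$ of pencils of minimal degree is finite, and so
\begin{equation} \label{DefnSigma} \Sigma \ := \ ( W_{n-1} - W_{n-1} ) \ \cup \bigcup_{B \in W^1_{n+1}} ( W_{n+1} - B ) \end{equation}
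has codimension at least two in $\Pic^0 (C)$. In {\S} \ref{Strata} we prove our main result.

\begin{maintheorem} \label{MainA} (Theorem \ref{LowStrata}) Let $C$ be a Petri curve of genus $2n \ge 6$.
\begin{enumerate}
\item[(a)] We have $\fK^{n+1} = ( W_{n-1} - W_{n-1} ) \cap \Jo$ and
\[ \fK^{n+2} \ = \ \Big( \Sigma \cup \bigcup_{E \in \cB} \Theta_E \Big) \cap \Jo . \]
\item[(b)] Suppose $\eta \notin \Sigma$. For each $E \in \cB$ there is an injective linear map
\[ \Sym^n H^0 ( E \otimes \eta ) \ \to \ K_{n-3, 2} ( C, K \otimes \eta )^* . \]
The projectivised set of cycles of rank $n+2$ is the disjoint union, over $E \in \cB$, of the resulting $n$-fold Veronese images of $\PP H^0 ( E \otimes \eta )$.
\end{enumerate} \end{maintheorem}

The expected dimension of $\cB$ is $-\frac{1}{2}(n-3)(n-4)$. However, $\cB$ is nonempty for curves on K3 surfaces in every even genus. In {\S\S} \ref{KThree}--\ref{General} we obtain the following applications.

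\begin{maintheorem} \label{MainB} Let $S$ be a K3 surface and $C \subset S$ a Petri curve of genus $2n \ge 6$, such that every member of $|C|$ is reduced and irreducible.
\begin{enumerate}
\item[(a)] (Theorem \ref{KThreeDivisor}) The restriction $E$ to $C$ of the Lazarsfeld--Mukai bundle of a minimal pencil belongs to $\cB$. Thus $\fK$ contains the divisor $\Theta_E \cap \Jo$.
\item[(b)] (Corollary \ref{Lattices}) Suppose $\eta \in \Jo$ is the restriction of a line bundle $e$ on $S$ with $e^2 \ge -n-1$. Then $\eta \in \fK$.
\end{enumerate} \end{maintheorem}

\begin{maintheorem} \label{MainC} Let $C$ be a general curve of genus $g = 2n$.
\begin{enumerate}
\item[(a)] (Theorem \ref{LargeGenus}) If $g \ge 10$, then $\fK^{n+2} = \Sigma \cap \Jo$. At a general point of any component of $\fK$, every nonzero cycle has rank at least $n+3$.
\item[(b)] (Theorem \ref{GenusEight}) Suppose $g = 8$, so that $\cB$ consists of a single bundle $E$. For $\eta \notin \Sigma$, the curve embedded by $K \otimes \eta$ fails to be scheme-theoretically cut out by quadrics if and only if $\eta \in \Theta_E$.
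\end{enumerate} \end{maintheorem}

\noindent Thus the construction behind $\mathfrak{Kosz}_7$ works on K3 sections of every even genus, but gives no divisor on a general curve of genus $g \ge 10$.

It should be stressed that these results fall short of the Prym--Green conjecture. We have no control over cycles of rank at least $n+3$, and in particular we do not show that $\fK \ne \Jo$ for a general curve of arbitrary even genus.

Our method has two antecedents. Green and Lazarsfeld \cite{GL86}, \cite{GL85} used extensions with canonical determinant to study normal generation and intersections of quadrics; our construction extends theirs to higher syzygies. For the linear strand $K_{p,1}$, syzygies were built from rank two bundles by Voisin \cite{Voi}, and the classes of low rank were analysed by Aprodu and Nagel \cite{AN} and von Bothmer \cite{vB}. There the determinant of the bundle is tied to the embedding line bundle, whereas for us it is $K$. We also use an idea of Green \cite{Gre99} on exterior minors.

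\subsection*{Notation} We work over the complex numbers. For a sheaf $F$ on $C$ we write $H^i ( F )$ and $h^i ( F )$ for $H^i ( C, F )$ and its dimension, and we often omit the tensor sign between line bundles. For a vector space $U$, the space of lines in $U$ is $\PP U$. A \textsl{Petri curve} is one on which $H^0 ( B ) \otimes H^0 ( K B^{-1} ) \to H^0 ( K )$ is injective for every line bundle $B$. We refer to \cite{ACGH} for classical Brill--Noether theory.

\section{Koszul cycles of low rank} \label{Cycles}

In this section $C$ is any curve, $L$ is a nonspecial line bundle, $V := H^0 ( L )$ and $m \ge 1$.

\subsection{Cycles and alternating forms} \label{Forms}

Let $\ev \colon V \otimes \Oc \to L$ be the evaluation map. Contraction with $\ev$ defines the Koszul differential, and we set
\[ Z_m ( L ) \ := \ \Ker \left( \wedge^m V \otimes H^0 ( K ) \ \to \ \wedge^{m-1} V \otimes H^0 ( K L ) \right) . \]
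Elements of $Z_m ( L )$ will be called \textsl{cycles}. If $L$ is globally generated and $h^0 ( L ) = r+1$, then by the duality theorem \cite[Theorem 2.c.6]{Gre84} we have
\begin{equation} \label{Duality} K_{p, 2} ( C, L )^* \ \cong \ Z_{r-1-p} ( L ) . \end{equation}

\begin{definition} The \textsl{support} of a nonzero cycle $\beta$ is the smallest subspace $W \subseteq V$ such that $\beta \in \wedge^m W \otimes H^0 ( K )$. The \textsl{rank} of $\beta$ is the dimension of its support. \end{definition}

Let $W \subseteq V$ be a subspace of dimension $m + j$. A generator of $\wedge^{m+j} W$ identifies $\wedge^m W$ with $\wedge^j W^*$, and $\wedge^{m-1} W$ with $\wedge^{j+1} W^*$. Under these identifications, contraction with a linear form becomes, up to sign, exterior multiplication by that form. Thus an element $\beta$ of $\wedge^m W \otimes H^0 ( K )$ corresponds to an alternating map $\omega \colon \wedge^j W \to H^0 ( K )$, and
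\begin{equation} \label{CycleCondition} \beta \in Z_m ( L ) \quad \hbox{if and only if} \quad \ev|_W \wedge \omega \ = \ 0 . \end{equation}
The last condition can be checked at the generic point of $C$. There, after trivialising $K$ and $L$, we regard $\omega$ as a $j$-form and $\ev|_W$ as a nonzero linear form over the function field.

We first dispose of the cycles of lowest rank. These are the familiar ones coming from secant spaces; compare \cite[Lemma 2.5]{Tru}.

\begin{lemma} \label{LowestRank} Every nonzero element of $Z_m ( L )$ has rank at least $m+1$. There is one of rank $m+1$ if and only if there exist effective divisors $D$ and $D'$ with $L ( -D ) \cong K ( -D' )$ and $h^0 ( K ( -D' ) ) \ge m+1$. \end{lemma}

\begin{proof} For $j = 0$, condition (\ref{CycleCondition}) forces $\omega = 0$. For $j = 1$ and $\omega \ne 0$, it says that $\omega ( w ) = t w$ for all $w \in W$, where $t$ is a nonzero rational section of $K L^{-1}$. Write the divisor of $t$ as $D' - D$, with $D$ and $D'$ effective and disjoint. Then $L ( -D ) \cong K ( -D' )$. As each $tw$ is regular, $W$ is contained in $H^0 ( L ( -D ) )$.

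Conversely, given $D$ and $D'$, take any $W \subseteq H^0 ( L ( -D ) )$ of dimension $m+1$, and let $\omega$ be induced by $L ( -D ) \cong K ( -D' ) \subseteq K$. \end{proof}

\subsection{Cycles defined by bundles of rank two} \label{Construction}

Let $E$ be a rank two bundle with a fixed isomorphism $\wedge^2 E \cong K$. Let $H \subseteq H^0 ( E )$ be a subspace of dimension $m+2$ which generically generates $E$, and let $e_0 , \ldots , e_{m+1}$ be a basis of $H$. For a map $f \colon E \to L$, we define
\begin{multline} \label{DefnBeta} \beta ( E, H, f ) \ := \\ \sum_{i < j} (-1)^{i+j} f ( e_0 ) \wedge \cdots \wedge \widehat{f ( e_i )} \wedge \cdots \wedge \widehat{f ( e_j )} \wedge \cdots \wedge f ( e_{m+1} ) \otimes ( e_i \wedge e_j ) , \end{multline}
an element of $\wedge^m V \otimes H^0 ( K )$. It is the image under $\wedge^m f$ of the tensor in $\wedge^m H \otimes H^0 ( K )$ corresponding to the form $\omega_H \colon \wedge^2 H \to H^0 ( K )$ induced from $E$. In particular, a change of basis multiplies it by a nonzero scalar.

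\begin{lemma} \label{BetaCycle} The element $\beta ( E, H, f )$ is a cycle. If $f$ is injective on $H$, then it is nonzero and of rank at most $m+2$. \end{lemma}

\begin{proof} Let $\phi \colon H \otimes \Oc \to L$ be the linear form induced by $f$. As in {\S} \ref{Forms}, the Koszul differential of $\beta ( E, H, f )$ is, up to sign, the image under $\wedge^{m-1} f$ of the tensor corresponding to $\phi \wedge \omega_H$. This three-form factors through $\wedge^3 E = 0$, so $\beta ( E, H, f )$ is a cycle.

Now let $x$ be a point at which $H$ generates $E$, and write $H_x \subset H$ for the $m$-dimensional space of sections vanishing at $x$. Choose the basis so that $e_2 , \ldots , e_{m+1}$ span $H_x$. Evaluating the factor $H^0 ( K )$ at $x$, we are left with one term:
\begin{equation} \label{ValueAtx} \beta ( E, H, f ) ( x ) \ = \ - f ( e_2 ) \wedge \cdots \wedge f ( e_{m+1} ) \otimes ( e_0 \wedge e_1 ) ( x ) . \end{equation}
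This is nonzero if $f$ is injective on $H$. Clearly the support is then contained in $f ( H )$. \end{proof}

Next, we show that this construction gives all cycles of rank $m+2$.

\begin{proposition} \label{Converse} Let $\beta \in Z_m ( L )$ be a cycle of rank $m+2$ with support $W$. Then there is a triple $( E, H, f )$ as above such that $f$ maps $H$ isomorphically onto $W$, and $\beta$ is proportional to $\beta ( E, H, f )$.

For any such triple, the subsheaf $E_0 \subseteq E$ generated by $H$ and the map $f|_{E_0}$ are determined up to isomorphism by the line spanned by $\beta$. \end{proposition}

\begin{proof} Let $\omega \colon \wedge^2 W \to H^0 ( K )$ be the form corresponding to $\beta$. By (\ref{CycleCondition}), at the generic point we have $\omega = \ev|_W \wedge \psi$ for some linear form $\psi$, which is independent of $\ev|_W$ since $\omega \ne 0$. Let $R$ be the kernel of the map $W \otimes \Oc \to W^* \otimes K$ defined by $\omega$. At the generic point, $R$ is the common kernel of $\ev|_W$ and $\psi$. Hence
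\[ E_0 \ := \ ( W \otimes \Oc ) / R \]
is locally free of rank two, and $\ev|_W$ descends to a nonzero map $f_0 \colon E_0 \to L$. Moreover, $\omega$ descends to a nonzero map $\wedge^2 E_0 \to K$. Denote its divisor of zeros by $\Delta$.

Let $N$ be the line subbundle $\Ker ( f_0 )$, and let $E$ be the pushout of $E_0$ along $N \to N ( \Delta )$. As $E / N ( \Delta ) = E_0 / N$, the map $f_0$ extends to a map $f \colon E \to L$. As $\wedge^2 E = ( \wedge^2 E_0 ) ( \Delta )$, the form extends to an isomorphism $\wedge^2 E \cong K$. The composition of $W \to H^0 ( E )$ with $f$ is the inclusion of $W$ in $V$. Thus the image $H$ of $W$ has the required properties.

Finally, let $( E, H, f )$ be any triple as in the statement, and identify $H$ with $W$ by $f$. Then $\omega_H$ is proportional to $\omega$. Since the form on $E$ is nondegenerate and $H$ generically generates $E$, the kernel of $H \otimes \Oc \to E$ is $R$. Therefore the subsheaf generated by $H$ is $E_0$, and $f$ restricts to $f_0$. \end{proof}

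\subsection{Linear independence} \label{Independence}

The expression (\ref{DefnBeta}) is homogeneous of degree $m$ in $f$. It therefore defines a linear map
\begin{equation} \label{SymMap} \Sym^m \Hom ( E, L ) \ \to \ Z_m ( L ) , \qquad f^m \ \mapsto \ \beta ( E, H, f ) . \end{equation}
The next statement reduces to the independence of exterior minors, as in \cite{Gre99}. We include a proof.

\begin{proposition} \label{Veronese} Suppose every nonzero $f \in \Hom ( E, L )$ is injective on $H$. Then (\ref{SymMap}) is injective. \end{proposition}

\begin{proof} We may assume that $U := \Hom ( E, L )$ is nonzero. Choose $x$ and $H_x$ as in Lemma \ref{BetaCycle}. By (\ref{ValueAtx}), it suffices to show that the map $\Sym^m U \to \wedge^m V$ sending $f^m$ to $f ( e_2 ) \wedge \cdots \wedge f ( e_{m+1} )$ is injective.

By hypothesis, the tautological map $V^* \otimes \cO_{\PP U} \to H_x^* \otimes \cO_{\PP U} ( 1 )$ is surjective. Its Eagon--Northcott complex
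\[ \cdots \ \to \ F_2 \ \to \ F_1 \ \to \ \wedge^m V^* \otimes \cO_{\PP U} \ \to \ \cO_{\PP U} ( m ) \ \to \ 0 \]
is therefore exact, where $F_i = \wedge^{m+i} V^* \otimes \Sym^i H_x \otimes \cO_{\PP U} ( -i )$. As $H^i ( \PP U, F_i ) = 0$ for all $i \ge 1$, the map $\wedge^m V^* \to H^0 ( \PP U, \cO_{\PP U} ( m ) )$ is surjective. This is the transpose of the map in question. \end{proof}

\section{The lowest strata of the Koszul locus} \label{Strata}

From now on, $C$ has genus $g = 2n \ge 6$ and $L = K \eta$ for some $\eta \in \Jo$. Then $L$ is nonspecial and globally generated, and $h^0 ( L ) = 2n-1$. By (\ref{Duality}), we have $K_{n-3, 2} ( C, L )^* \cong Z_n ( L )$.

\subsection{The determinantal structure}

Part (a) of the following lemma is well known; see \cite{CEFS} or \cite[Lemma 2.1]{Tru}.

\begin{lemma} \label{Determinantal} \quad
\begin{enumerate}
\item[(a)] The locus $\fK$ is closed in $\Jo$, and each of its components has codimension at most one.
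\item[(b)] For $n+1 \le j \le 2n-1$, the locus $\fK^j$ is closed in $\Jo$.
\end{enumerate} \end{lemma}

\begin{proof} (a) The bundle $M := \Ker ( \ev )$ has rank $2n-2$ and determinant $L^{-1}$. The Koszul differential factors through a map
\begin{equation} \label{SquareMap} \wedge^n V \otimes H^0 ( K ) \ \to \ H^0 ( \wedge^{n-1} M \otimes K L ) \end{equation}
with kernel $Z_n ( L )$. As $( \wedge^{n-1} M )^* \cong \wedge^{n-1} M \otimes L$, the space $H^1 ( \wedge^{n-1} M \otimes K L )$ is dual to $H^0 ( \wedge^{n-1} M )$. The latter is the kernel of $\wedge^{n-1} V \to \wedge^{n-2} V \otimes V$, so is zero. Since $\wedge^{n-1} M \otimes K L$ has slope $3(g-1)$, the target of (\ref{SquareMap}) has dimension
\[ 2 ( 2n-1 ) \binom{2n-2}{n-1} \ = \ 2n \binom{2n-1}{n} , \]
which is also the dimension of the source. Using a Poincar\'e bundle, we globalise (\ref{SquareMap}) to a map between vector bundles of equal rank over $\Jo$. Then $\fK$ is the zero locus of the determinant.

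(b) The triples $( \eta, W, [ \beta ] )$, where $W \subseteq H^0 ( K \eta )$ has dimension $j$ and $\beta$ is a nonzero cycle in $\wedge^n W \otimes H^0 ( K )$, form a closed subset of a projective bundle over a Grassmann bundle over $\Jo$. Its image is $\fK^j$. \end{proof}

\subsection{Line subbundles}

For the rest of this section, we assume that $C$ is a Petri curve. Then $h^0 ( B ) \cdot h^1 ( B ) \le 2n$ for every line bundle $B$. In particular $W^1_n$ is empty, and each $B \in W^1_{n+1}$ is base point free with $h^0 ( B ) = 2$ and $h^1 ( B ) = n$. By the base point free pencil trick, $h^0 ( K B^{-2} ) = 0$ for such a $B$, so
\begin{equation} \label{TwoB} h^0 ( B^2 ) \ = \ 3 \quad \hbox{and} \quad H^0 ( B^2 ) \ = \ \Sym^2 H^0 ( B ) . \end{equation}

Suppose $E$ is a rank two bundle with determinant $K$. If a line bundle $B$ is a subbundle or a quotient of $E$, then the complementary factor is $K B^{-1}$, and so
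\begin{equation} \label{SubQuot} h^0 ( E ) \ \le \ h^0 ( B ) + h^1 ( B ) . \end{equation}
This motivates the following definition.

\begin{definition} A line bundle $B$ will be called \textsl{short} if $\deg B \le g-1$ and $h^0 ( B ) \ge 1$, and $h^0 ( B ) + h^1 ( B ) \ge n+2$. \end{definition}

\begin{lemma} \label{Short} Let $B$ be a short line bundle.
\begin{enumerate}
\item[(a)] Either $h^0 ( B ) = 1$ and $\deg B \le n-1$, or $B \in W^1_{n+1}$.
\item[(b)] If $h^0 ( B \eta ) \ge 1$, then $\eta$ belongs to the locus $\Sigma$ defined in (\ref{DefnSigma}).
\end{enumerate} \end{lemma}

\begin{proof} (a) Write $s := h^0 ( B )$ and $t := h^1 ( B )$. Then $\deg B = 2n - 1 + s - t$, so $t \ge s$. If $s = 1$ then $t \ge n+1$, whence $\deg B \le n-1$. Suppose $s \ge 2$. From $st \le 2n$ and $s + t \ge n+2$ we obtain
\[ ( s-2 ) ( t-2 ) \ = \ st - 2 ( s+t ) + 4 \ \le \ 0 . \]
Hence $s = 2$. The same two inequalities now give $t = n$, so $\deg B = n+1$.

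(b) This follows from (a), since $W_d - W_d \subseteq W_{n-1} - W_{n-1}$ for $d \le n-1$. \end{proof}

\begin{lemma} \label{PropertiesE} Let $E$ be a bundle in $\cB$.
\begin{enumerate}
\item[(a)] The bundle $E$ is globally generated, and $h^0 ( E ) = n+2$.
\item[(b)] If $\eta \notin \Sigma$, then every nonzero map $f \colon E \to L$ is injective on $H^0 ( E )$.
\end{enumerate} \end{lemma}

\begin{proof} By stability and (\ref{SubQuot}), every line subbundle of $E$ with a nonzero section is short.

(a) As $h^0 ( E ) \ge n+2$, it suffices to show that $h^0 ( E ( -x ) ) \le n$ for all $x \in C$. Suppose $H' \subseteq H^0 ( E ( -x ) )$ has dimension $n+1$. Since $C$ is not hyperelliptic, the kernel of $\wedge^2 H' \to H^0 ( K ( -2x ) )$ has codimension at most $2n-2$. This is the dimension of $\Gr ( 2, H' )$, so the kernel contains a nonzero decomposable vector. We obtain a line subbundle $N \subset E$ with $h^0 ( N ( -x ) ) \ge 2$. By Lemma \ref{Short} (a), the degree of $N$ is $n+1$. Then $N ( -x )$ belongs to $W^1_n$, which is empty.

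(b) Set $N := \Ker ( f )$. Then $f$ embeds $E / N \cong K N^{-1}$ in $K \eta$, so $h^0 ( N \eta ) \ge 1$. By Lemma \ref{Short} (b), the bundle $N$ is not short. Therefore $h^0 ( N ) = 0$. \end{proof}

\subsection{Description of the strata}

For $E \in \cB$ we have $E^* \otimes K \cong E$, and so
\[ \Hom ( E, L ) \ \cong \ H^0 ( E \otimes \eta ) . \]
By Lemma \ref{PropertiesE} (a), we may apply {\S} \ref{Construction} with $m = n$ and $H = H^0 ( E )$. We abbreviate $\beta ( E, H^0 ( E ), f )$ to $\beta ( E, f )$.

\begin{theorem} \label{LowStrata} Let $C$ be a Petri curve of genus $2n \ge 6$.
\begin{enumerate}
\item[(a)] We have $\fK^{n+1} = ( W_{n-1} - W_{n-1} ) \cap \Jo$.
\item[(b)] Suppose $\eta \notin \Sigma$. For each $E \in \cB$, the map $\Sym^n H^0 ( E \otimes \eta ) \to Z_n ( L )$ is injective. Moreover, $( E, [f] ) \mapsto [ \beta ( E, f ) ]$ defines a bijection
\[ \bigsqcup_{E \in \cB} \PP H^0 ( E \otimes \eta ) \ \longrightarrow \ \{ [ \beta ] \in \PP Z_n ( L ) : \beta \hbox{ has rank } n+2 \} . \]
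\item[(c)] We have $\fK^{n+2} = \left( \Sigma \cup \bigcup_{E \in \cB} \Theta_E \right) \cap \Jo$.
\end{enumerate} \end{theorem}

\begin{proof} (a) Suppose $\eta = \Oc ( D - D' )$ with $D$ and $D'$ effective of degree $n-1$. Then $L ( -D ) \cong K ( -D' )$ has at least $n+1$ sections, and Lemma \ref{LowestRank} gives a cycle of rank $n+1$.

Conversely, suppose $\eta \in \fK^{n+1}$. By the same lemma, $\eta = \Oc ( D - D' )$ where $D$ and $D'$ are effective and $h^0 ( K ( -D' ) ) \ge n+1$. By Clifford's theorem $\deg D' \le g-2$, so $\Oc ( D' )$ is short. It does not belong to $W^1_{n+1}$, because $h^1 ( \Oc ( D' ) ) > n$. Hence $\deg D' \le n-1$ by Lemma \ref{Short} (a).

(b) The first statement follows from Lemma \ref{PropertiesE} (b) and Proposition \ref{Veronese}. For $f \ne 0$, the cycle $\beta ( E, f )$ is thus nonzero, and it has rank exactly $n+2$ by Lemma \ref{BetaCycle} and part (a). Hence the displayed map is well defined. As $E$ is globally generated, the last part of Proposition \ref{Converse} shows that $[ \beta ( E, f ) ]$ determines the pair $( E, f )$ up to isomorphism. Since the automorphisms of $E$ are scalars, the map is injective.

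For surjectivity, let $\beta$ be a cycle of rank $n+2$, and let $( E, H, f )$ be the triple given by Proposition \ref{Converse}. We claim that $E$ is stable. If not, there is an exact sequence of bundles
\[ 0 \ \to \ K B^{-1} \ \to \ E \ \to \ B \ \to \ 0 \]
with $\deg B \le g-1$. As $E$ is generically generated, $h^0 ( B ) \ge 1$. Thus $B$ is short by (\ref{SubQuot}), and in particular $h^0 ( B ) \le 2$. Since $f$ is injective on $H$, it does not factor through $B$. Therefore $f$ restricts to a nonzero map $K B^{-1} \to K \eta$, and $h^0 ( B \eta ) \ge 1$. By Lemma \ref{Short} (b), this contradicts $\eta \notin \Sigma$. The claim follows. Hence $E \in \cB$, and $H = H^0 ( E )$ by Lemma \ref{PropertiesE} (a).

(c) By (a) and (b), the two sides agree outside $\Sigma$, and both contain $( W_{n-1} - W_{n-1} ) \cap \Jo$. It remains to show that $( W_{n+1} - B ) \cap \Jo$ is contained in $\fK^{n+2}$ for each $B \in W^1_{n+1}$. The variety $W_{n+1} - B$ is irreducible of dimension $n + 1 > 2$, so its general point lies in $\Jo$. By Lemma \ref{Determinantal} (b), it suffices to treat $\eta = B^{-1} ( D )$ for a general effective divisor $D$ of degree $n+1$.

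For each $x \in D$, the divisor $D - x$ is general of degree $n \ge 3$. Thus (\ref{TwoB}) gives $h^0 ( B^2 ( -D+x ) ) = 0$, and so $x$ is not a base point of $L B^{-1} = K B^{-2} ( D )$. Hence there is a map $B \to L$ which is nonzero at every point of $D$. Together with the inclusion $K B^{-1} = L ( -D ) \to L$, this defines a surjection
\[ f \colon B \oplus K B^{-1} \ \to \ L . \]
The kernel of $f$ is $\eta^{-1}$, which has no sections. The bundle $B \oplus K B^{-1}$ has determinant $K$, and is generically generated by its $n+2$ sections. By Lemma \ref{BetaCycle}, we conclude that $\eta \in \fK^{n+2}$. \end{proof}

\section{Curves on K3 surfaces} \label{KThree}

Let $S$ be a K3 surface and $C \subset S$ a Petri curve of genus $2n \ge 6$. We assume throughout this section that every member of $|C|$ is reduced and irreducible. By Lazarsfeld's theorem \cite{Laz}, this assumption on the linear system implies that its general member is Petri. It holds, for example, if $C$ generates $\Pic ( S )$.

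We recall a construction from \cite{Laz}. For $B \in W^1_{n+1}$, the \textsl{Lazarsfeld--Mukai bundle} $\cE$ is the dual of the kernel of $H^0 ( B ) \otimes \cO_S \to B$. It has rank two and determinant $\cO_S ( C )$, satisfies $h^0 ( S, \cE^* ) = 0$, and fits into an exact sequence
\begin{equation} \label{LM} 0 \ \to \ H^0 ( B )^* \otimes \cO_S \ \to \ \cE \ \to \ K B^{-1} \ \to \ 0 . \end{equation}
In particular $\cE$ is generically generated, and $h^0 ( S, \cE ) = \chi ( S, \cE ) = n+2$. Stability of restricted Lazarsfeld--Mukai bundles is studied in \cite{AFO}; in our situation there is a short direct argument.

\begin{theorem} \label{KThreeDivisor} The bundle $E := \cE|_C$ belongs to $\cB$. Consequently, $\fK^{n+2}$ contains the divisor $\Theta_E \cap \Jo$. \end{theorem}

\begin{proof} We have $\det E \cong K$ by adjunction. As $\cE ( -C ) \cong \cE^*$ has no sections, $h^0 ( E ) \ge n+2$. By Theorem \ref{LowStrata} (c), it remains only to prove that $E$ is stable.

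Firstly, no nonzero section of $\cE$ vanishes along a curve. Indeed, such a section would give a subsheaf $\cO_S ( D ) \subset \cE$ with torsion-free quotient, where $D$ is effective and nonzero. As $\cE$ is generically generated, $\cO_S ( C - D )$ would have a section. Our assumption on $|C|$ then forces $D \sim C$, contradicting $h^0 ( S, \cE ( -C ) ) = 0$. It follows that two linearly independent sections of $\cE$ are independent at the generic point of $S$. For otherwise their ratio would be a nonconstant rational function, and one of them would vanish along a curve.

Now suppose $E$ has a quotient line bundle $B'$ of degree at most $g-1$. By (\ref{SubQuot}), either $B'$ has no sections or it is short. In both cases $h^0 ( B' ) \le 2$. Hence $G := \Ker ( \cE \to B' )$ is a rank two bundle on $S$ with trivial determinant and $h^0 ( S, G ) \ge n \ge 3$. By the previous paragraph, the exterior product of two linearly independent sections of $G$ is a nonzero section of $\cO_S$. Thus $G \cong \cO_S^{\oplus 2}$, which is a contradiction. \end{proof}

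\begin{corollary} \label{Lattices} Let $e$ be a line bundle on $S$ such that $\eta := e|_C$ belongs to $\Jo$. If $e^2 \ge -n-1$, then $\eta \in \fK$. If in addition $\eta \notin \Sigma$, then
\[ \dim K_{n-3, 2} ( C, K \eta ) \ \ge \ \binom{2n + 1 + e^2}{n} . \] \end{corollary}

\begin{proof} No irreducible curve $\Gamma \subset S$ satisfies $\Gamma \cdot C = 0$. For such a curve would have $\Gamma^2 = -2$, so $C - \Gamma$ would be effective by Riemann--Roch, giving a reducible member of $|C|$. As $e$ is nontrivial and $e \cdot C = 0$, neither $e$ nor $e^{-1}$ has a section. Since $\cE^* \subset \cO_S^{\oplus 2}$, we deduce that $h^0 ( S, \cE^* \otimes e^{\pm 1} ) = 0$.

It follows that $h^2 ( S, \cE \otimes e ) = 0$, and that restriction to $C$ is injective on $H^0 ( S, \cE \otimes e )$. Therefore
\[ h^0 ( E \otimes \eta ) \ \ge \ \chi ( S, \cE \otimes e ) \ = \ n + 2 + e^2 \ \ge \ 1 . \]
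Both statements now follow from Theorems \ref{KThreeDivisor} and \ref{LowStrata} (b). \end{proof}

\begin{remark} The proof in \cite{FK17} for odd genus uses line bundles $\eta$ which are restricted from a K3 surface. By Corollary \ref{Lattices}, a verification in even genus by such a specialisation, on a linear system of integral curves, requires a class with $e^2 \le - \frac{g}{2} - 2$. \end{remark}

\section{General curves} \label{General}

\subsection{Genus at least ten}

Teixidor \cite{TiB} proved that if $C$ is general, then for every stable rank two bundle $E$ with determinant $K$, the symmetric Petri map
\[ \Sym^2 H^0 ( E ) \ \to \ H^0 ( \Sym^2 E ) \]
is injective. The target has dimension $3g-3$.

\begin{theorem} \label{LargeGenus} Let $C$ be a general curve of genus $2n \ge 10$. Then $\fK^{n+2} = \Sigma \cap \Jo$. In particular, at a general point of any component of $\fK$, every nonzero cycle has rank at least $n+3$. \end{theorem}

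\begin{proof} If $\cB$ is nonempty, then Teixidor's theorem gives $\frac{1}{2} ( n+2 ) ( n+3 ) \le 6n-3$; that is, $( n-3 ) ( n-4 ) \le 0$. Thus $\cB$ is empty for $n \ge 5$, and the first statement follows from Theorem \ref{LowStrata} (c). As $\Sigma$ has codimension at least two, by Lemma \ref{Determinantal} (a) it contains no component of $\fK$. \end{proof}

\begin{corollary} \label{Prym} Let $C$ be a general curve of genus $2n \ge 10$, and let $\eta$ be a line bundle of order two. Then every nonzero element of $Z_n ( K \eta )$ has rank at least $n+3$. \end{corollary}

\begin{proof} By Theorem \ref{LargeGenus}, it suffices to show that $\eta \notin \Sigma$. We claim that otherwise there is a map $C \to \PP^1$ of degree $2d \le g-2$, with two distinct fibres in which every point has even multiplicity.

If $\eta \in W_{n-1} - W_{n-1}$, write $\eta = \Oc ( D - D' )$ with $D$ and $D'$ effective and disjoint, of degree $d \le n-1$. Then we take the pencil spanned by $2D$ and $2D'$. Suppose instead that $\eta = B^{-1} ( D )$, with $B \in W^1_{n+1}$ and $D$ effective. Then $2D \in | B^2 |$, so by (\ref{TwoB}) we have $2D = B_1 + B_2$ for some $B_1 , B_2 \in |B|$. These divisors are distinct because $\eta$ is nontrivial, and hence are disjoint. As $n + 1 \le g-2$, the pencil $|B|$ is as required.

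By the Riemann--Hurwitz formula, a map as in the claim has at most $2g + 2d$ branch points. The curves admitting such a map therefore depend on at most $2g + 2d - 3 \le 3g-5$ moduli, contrary to the generality of $C$. \end{proof}

In particular, the unexpected class in genus $16$ whose existence is proven in \cite{Tru} is represented by a cycle of rank at least $11$.

\subsection{Genus six and eight}

For a general curve of genus $6$ or $8$, Mukai \cite{Muk93} proved that $\cB$ consists of exactly one bundle, which we denote by $E$.

\begin{remark} In genus $6$ we have $\dim V = n+2$, so $\fK = \fK^{n+2}$. By Theorem \ref{LowStrata} (c) and Lemma \ref{Determinantal} (a), it follows that $\fK = \Theta_E \cap \Jo$. Here the condition defining $\fK$ is the failure of quadratic normality, and our argument reduces to that of \cite{GL86}. \end{remark}

In genus $8$, recall from \cite[{\S} 2]{CFVV} that $\mathfrak{Kosz}_7$ consists of the paracanonical curves which are not scheme-theoretically cut out by quadrics. To compare this with $\Theta_E$, we shall require the following lemma, in the spirit of \cite{GL85}.

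\begin{lemma} \label{Quadrics} Let $L$ be a very ample and normally generated line bundle on $C$, and write $V := H^0 ( L )$. Then $C \subset \PP V^*$ fails to be scheme-theoretically cut out by quadrics if and only if there is a hyperplane $W \subset V$, with base divisor $D$, such that
\begin{equation} \label{Mult} W \otimes H^0 ( L ( -D ) ) \ \to \ H^0 ( L^2 ( -2D ) ) \end{equation}
is not surjective. \end{lemma}

\begin{proof} Let $I_2 \subset \Sym^2 V$ be the space of quadrics containing $C$. We show that (\ref{Mult}) is surjective if and only if $I_2$ generates the ideal of $C$ at the point $[W] \in \PP V^*$.

If $[W] \notin C$, then $D = 0$. The quadrics vanishing at $[W]$ form the hyperplane $W \cdot V$ of $\Sym^2 V$. This surjects onto $H^0 ( L^2 ) = \Sym^2 V / I_2$ if and only if it does not contain $I_2$.

If $[W]$ is a point $x \in C$, then $D = x$ and $W = H^0 ( L ( -x ) )$. Choose $s \in V \setminus W$. The inverse image of $H^0 ( L^2 ( -2x ) )$ in $\Sym^2 V$ is
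\[ s \cdot H^0 ( L ( -2x ) ) \ \oplus \ \Sym^2 W . \]
Thus (\ref{Mult}) is surjective if and only if $I_2$ projects onto the first summand. This means that the differentials at $x$ of the quadrics in $I_2$ span the conormal space of $C$. \end{proof}

\begin{theorem} \label{GenusEight} Let $C$ be a general curve of genus $8$, and suppose $\eta \notin \Sigma$. Then the curve embedded by $K \eta$ fails to be scheme-theoretically cut out by quadrics if and only if $\eta \in \Theta_E$. \end{theorem}

\begin{proof} As $\eta \notin W_2 - W_2$, the bundle $L = K \eta$ is very ample. By \cite[Theorem 1]{GL86}, a very ample line bundle of degree at least $2g + 1 - \mathrm{Cliff} ( C )$ is normally generated. Since $\mathrm{Cliff} ( C ) = 3$ and $\deg L = 14$, Lemma \ref{Quadrics} applies to $L$.

For an effective divisor $D$, Serre duality identifies $H^0 ( L^2 ( -2D ) )^*$ with the space of extensions
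\begin{equation} \label{Ext} 0 \ \to \ K L^{-1} ( D ) \ \to \ F \ \to \ L ( -D ) \ \to \ 0 . \end{equation}
A section $w$ of $L ( -D )$ lifts to $F$ if and only if the extension class annihilates $w \cdot H^0 ( L ( -D ) )$. Hence (\ref{Mult}) fails to be surjective if and only if $W$ lifts to some nonsplit extension (\ref{Ext}).

Suppose $\eta \in \Theta_E$, and let $f \colon E \to L$ be nonzero. By Lemma \ref{PropertiesE}, the space $W := f ( H^0 ( E ) )$ has dimension $6$, so is a hyperplane of $V$. Moreover, $E$ is globally generated, so the image of $f$ is $L ( -D )$ where $D$ is the base divisor of $W$. Thus $E$ is an extension (\ref{Ext}) to which $W$ lifts. It is nonsplit, being stable.

Conversely, suppose a hyperplane $W$ with base divisor $D$ lifts to a subspace $H \subseteq H^0 ( F )$, for a nonsplit extension (\ref{Ext}). If $H$ generated a subsheaf of rank one, this would map isomorphically onto $L ( -D )$ and split the extension. Therefore $H$ generically generates $F$. By Lemma \ref{BetaCycle}, there is a nonzero cycle of rank at most $6$ in $Z_4 ( L )$. As $\eta \notin \Sigma$, Theorem \ref{LowStrata} (c) shows that $\eta \in \Theta_E$. \end{proof}

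\end{document}
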